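# The Harish-Chandra center of the small quantum group and its Fourier transform: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lachowska described the sum and the intersection of the Harish-Chandra center $\tilde Z$ of the small quantum group with its Fourier transform $Z'$. We give a short proof, based on one unitriangular matrix and one dimension count. Her theorem also asserts that $Z'$ is the socle of the whole center. We show that this clause is false for $\mathfrak{so}_8$, and we prove a corrected form of it. All the other assertions are proved as stated.

## 1. Results

Let $\mathfrak g$ be a simply laced complex semisimple Lie algebra of rank $r$, with weight lattice $P$ and Weyl group $W$. Let $l$ be odd, at least the Coxeter number, and prime to the determinant of the Cartan matrix. Let $\mathfrak u$ be the small quantum group over $\mathbb C$ at a primitive $l$-th root of unity. Write $Z$ for its center, $S$ for its antipode, and $R\subset\mathfrak u^*$ for the algebra spanned by the quantum characters $\chi_V$ of its finite-dimensional modules.

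Let $J$ be the Drinfeld map and $\phi$ the Radford map, both recalled in §2. Put
$$\tilde Z=J(R),\qquad Z'=\phi^{-1}(R),\qquad \mathcal F=J\phi:Z\to Z .$$
The map $\mathcal F$ is the quantum Fourier transform.

Let $\mathcal X$ be a set of representatives for the orbits of $w\cdot\mu=w(\mu+\rho)-\rho$ on $P/lP$. Write $W_\mu$ for the stabilizer of $\mu$, and put $n=|\mathcal X|$. The Steinberg module is denoted by $St$. The socle of an algebra is the annihilator of its radical.

**Theorem A.**

1. The blocks of $\mathfrak u$ are indexed by $\mathcal X$. The space $\tilde Z$ is a subalgebra of $Z$ isomorphic to $R$, and $Z'$ is an ideal of $Z$. Both have dimension $l^r=\sum_{\mu\in\mathcal X}[W:W_\mu]$.
2. $\mathcal F$ exchanges $\tilde Z$ and $Z'$, so it preserves their sum and their intersection.
3. $\tilde Z\cap Z'=\operatorname{Soc}\tilde Z=J(\chi_{St}R)$. This is an ideal of $Z$ of dimension $n$, with one dimension in each block.
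4. $\tilde Z+Z'$ is a subalgebra of dimension $2l^r-n=\sum_{\mu\in\mathcal X}(2[W:W_\mu]-1)$.
5. $Z'=Z\cap\operatorname{Soc}\mathfrak u=\operatorname{Soc}(\tilde Z+Z')\subseteq\operatorname{Soc}Z$.

This contains Theorems 5.2 and 5.5 of [La1], except for the assertion $Z'\cong\operatorname{Soc}Z$. The argument given for that assertion, in [La1, Proposition 2.3], establishes only an inclusion. The assertion itself is false.

**Theorem B.** *For $\mathfrak g=\mathfrak{so}_8$ and every odd $l\ge7$, we have $\dim\operatorname{Soc}Z>\dim Z'$.*

### Previous work

The proof in [La1] uses the Brown–Gordon decomposition of $R$ into local Frobenius algebras [BG] and the Fourier inversion formula of Lyubashenko–Majid [LM]. It shows that $\chi_{St}\in\operatorname{Soc}R$ and that $\chi_{St}^2$ spans $(\operatorname{Soc}R)^2$. It then follows $\chi_{St}^2$ through two Fourier transforms and projects to each block.

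The ideal of projective characters was studied further in [La2]. Cohen–Westreich [CW] and Gainutdinov–Runkel [GR] proved Fourier invariance of the Higman ideal for factorizable ribbon Hopf algebras and categories. Lachowska–Qi [LQ2] identified the Higman ideal of $\mathfrak u$ with $\tilde Z\cap Z'$.

### What is new

We keep Lachowska's idea of applying $\mathcal F$ to the Steinberg idempotent. It gives the inclusions
$$J(\chi_{St}R)\subseteq\tilde Z\cap Z'\subseteq\operatorname{Soc}\tilde Z .$$
We then compare the two ends directly. The left end has dimension at least $n$, because it contains the images of the baby Verma characters. The right end has dimension $n$, because the multiplicity of $St$ defines a bilinear form on $R$ with a unitriangular matrix.

This removes the Brown–Gordon theorem and the whole analysis of $\chi_{St}^2$, and it needs no theory of the Higman ideal. The classification of blocks and Fourier inversion are also proved, in a few lines each, rather than quoted.

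The proof of Theorem A is §3. Theorem B, which to my knowledge is new, is proved in §4. Nothing in §4 is needed for Theorem A.

## 2. Standard facts

**Hopf structure** [Ly, Ra, Dr]. The Hopf algebra $\mathfrak u$ is unimodular and factorizable. There is a grouplike element $\kappa$ with $S^2(x)=\kappa^{-1}x\kappa$. Put
$$C=\{f\in\mathfrak u^*: f(xy)=f(S^2(y)x)\},\qquad \chi_V(x)=\operatorname{tr}_V(\kappa x).$$
Thus $f\in C$ exactly when $f(\kappa^{-1}\,\cdot\,)$ is a trace.

Let $\lambda\in\mathfrak u^*$ be a nonzero right integral, so that $\lambda f=f(1)\lambda$ for all $f$. Then $\lambda\in C$, and the form $\lambda(xy)$ is nondegenerate. Hence $\phi(z)=\lambda(S(z)\,\cdot\,)$ is a bijection $Z\to C$.

Let $\mathcal R$ be the universal R-matrix and put $Q=\mathcal R_{21}\mathcal R_{12}$. The map $J(f)=(f\otimes\mathrm{id})(Q)$ is a bijection $\mathfrak u^*\to\mathfrak u$ taking $C$ onto $Z$. The R-matrix identities give
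$$(\Delta\otimes\mathrm{id})Q=\mathcal R_{32}Q_{13}\mathcal R_{23},\qquad (S\otimes S)Q=Q_{21}.$$
Writing $gS$ for $g\circ S$, these yield respectively
$$J(fg)=J(f)J(g)\qquad(f\in C,\ g\in\mathfrak u^*),\tag{1}$$
$$g(Jf)=f\big(SJ(gS)\big)\qquad(f,g\in\mathfrak u^*).\tag{2}$$

**Modules** [Lu, APW, AW]. Let $P_l$ be the set of weights $\mu$ with $0\le\langle\mu,\alpha\rangle<l$ for all simple roots $\alpha$. The simple $\mathfrak u$-modules are the $L(\mu)$ with $\mu\in P_l$. Each is $P$-graded, and its formal character $\operatorname{ch}L(\mu)\in\mathbb C[P]$ is $W$-invariant with highest term $e^\mu$. The simple graded modules are their shifts by $lP$.

The baby Verma module $M(\mu)$ of highest weight $\mu$ is free of rank one over the local subalgebra generated by the $F_i$. It is therefore indecomposable. For $\mu\in P_l$ it has $L(\mu)$ as a quotient. For $\sigma=(l-1)\rho$, the module $St=M(\sigma)=L(\sigma)$ is simple and projective.

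## 3. Proof of Theorem A

**Lemma 1.** *We have $Z'=\{z\in Z:z\operatorname{Rad}\mathfrak u=0\}$, and $\mathcal F$ exchanges $\tilde Z$ and $Z'$.*

*Proof.* The traces on a semisimple algebra are spanned by its irreducible characters. So $R$ consists of the elements of $C$ that vanish on $\operatorname{Rad}\mathfrak u$. Since $\lambda$ is nondegenerate and $S$ preserves the radical, the first claim follows. In particular $S(Z')=Z'$.

By (1), for all $g\in\mathfrak u^*$,
$$J(\lambda)J(g)=g(1)J(\lambda)=\varepsilon(Jg)J(\lambda).$$
So the central element $J(\lambda)$ is a two-sided integral of $\mathfrak u$, and so is $\Lambda=S^{-1}J(\lambda)$. By (2), $\lambda(SJh)=h(\Lambda)$ for all $h\in\mathfrak u^*$.

Let $z\in Z$, $f=\phi(z)$ and $g\in\mathfrak u^*$. Use (2), then (1), and then the integral identity $S(z)\Lambda_{(1)}\otimes\Lambda_{(2)}=\Lambda_{(1)}\otimes z\Lambda_{(2)}$:
$$\begin{aligned}
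g(\mathcal F^2z)&=\lambda\big(S(Jf)\,SJ(gS)\big)=\lambda\big(SJ(f\cdot gS)\big)\\
&=\lambda(S(z)\Lambda_{(1)})\,g(S\Lambda_{(2)})=\lambda(\Lambda)\,g(Sz).
\end{aligned}$$
Thus $\mathcal F^2$ is a multiple of $S$, and the multiple is nonzero because $\mathcal F$ is bijective. By definition $\mathcal F(Z')=\tilde Z$. Hence $\mathcal F(\tilde Z)=S(Z')=Z'$. ∎

**Lemma 2.**

(a) *$R$ has a quotient algebra isomorphic to $\mathbb C^n$.*

(b) *The character $\chi_{M(\mu)}$ lies in $\chi_{St}R$ and depends only on the orbit $W\cdot\mu\subset P/lP$.*

(c) *$R$ is a Frobenius algebra.*

*Proof.* The formal characters of graded modules span the subalgebra
$$D=\bigoplus_{\mu\in P_l}\mathbb C[lP]\operatorname{ch}L(\mu)\subseteq\mathbb C[P].$$
Forgetting the grading gives a surjective algebra map $\pi:D\to R$, with $\pi(e^{l\eta}\operatorname{ch}L(\mu))=\chi_{L(\mu)}$. This formula shows that $D$ is $W$-stable and that $\pi\circ w=\pi$ for $w\in W$.

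Moreover $\mathbb C[P]^W\subseteq D$. Indeed, every dominant weight has the form $l\eta+\mu$ with $\eta$ dominant and $\mu\in P_l$. It is then the highest weight of the invariant $\big(\sum_w e^{lw\eta}\big)\operatorname{ch}L(\mu)\in D$.

(a) Reduction $D\to\mathbb C[P/lP]$ factors through $\pi$. Its image is spanned by $W$-invariants and contains all orbit sums, so it equals $\mathbb C[P/lP]^W$. This is a reduced commutative algebra of dimension $n$.

(b) We have $\operatorname{ch}M(\mu)=e^{-l\rho}e^{\mu+\rho}\operatorname{ch}St$. Averaging over $W$ gives
$$\chi_{M(\mu)}=\pi\Big(\frac1{|W|}\sum_{w\in W}e^{w(\mu+\rho)}\Big)\,\chi_{St}.$$
Also, the ungraded module $M(\mu)$ depends only on $\mu$ modulo $lP$. Both claims follow.

(c) Let $\tau(f)$ be the coefficient of $\chi_{St}$ when $f\in R$ is expanded in simple characters. The map $\nu\mapsto\sigma-\nu$ permutes $P_l$. So it suffices to show that
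$$\tau(\chi_{L(\mu)}\chi_{L(\sigma-\nu)})=\delta_{\mu\nu}\quad\text{whenever }\langle\mu,\rho\rangle\le\langle\nu,\rho\rangle ,$$
since the form $\tau(fg)$ then has a unitriangular matrix.

Let $a\in\mathbb C[lP]$ be the coefficient of $\operatorname{ch}St$ in $\operatorname{ch}L(\mu)\operatorname{ch}L(\sigma-\nu)$. It is $W$-invariant, and the number we want is the sum of its coefficients. Suppose $e^{l\eta}$ occurs in $a$ with $\eta$ dominant. Then $\sigma+l\eta$ is a weight of $L(\mu)\otimes L(\sigma-\nu)$, so $l\eta\le\mu-\nu$. Pairing with $\rho$ forces $\eta=0$ and $\mu=\nu$. In that case $\sigma$ is the highest weight of the tensor product and has multiplicity one, so $a=1$. ∎

**Proof of Theorem A.** By (1), $\tilde Z\cong R$ as algebras. Both $\tilde Z$ and $Z'$ have dimension $|P_l|=l^r$. Lemma 1 gives part 2. It also shows that $Z'$ is an ideal killed by $\operatorname{Rad}Z$, because $\operatorname{Rad}Z\subseteq\operatorname{Rad}\mathfrak u$.

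*Blocks.* Baby Verma modules are indecomposable. So by Lemma 2(b), the simple modules indexed by one orbit lie in one block, and $Z$ has at most $n$ primitive idempotents. By Lemma 2(a), its subalgebra $\tilde Z$ has at least $n$. Hence the blocks correspond exactly to the orbits, and $\tilde Z$ contains every central idempotent. This proves part 1.

By Lemma 2(c), $\tilde Z$ is now a product of $n$ local Frobenius algebras. So $\operatorname{Soc}\tilde Z$ has dimension one in each block.

*The intersection.* The module $St$ is simple and projective, hence also injective. Its block $e\mathfrak u$ is therefore a matrix algebra. The functional $\phi(S^{-1}e)=\lambda(e\,\cdot\,)$ is a nonzero element of $C$ supported on this block, so it is a nonzero multiple of $\chi_{St}$. Since $S^{-1}e$ is a central idempotent, we get
$$J(\chi_{St})\in\mathcal F(\tilde Z)=Z'.$$
As $Z'$ is an ideal killed by $\operatorname{Rad}Z$, it follows that
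$$J(\chi_{St}R)\subseteq\tilde Z\cap Z'\subseteq\operatorname{Soc}\tilde Z .$$

The right end has dimension $n$. By Lemma 2(b), $\chi_{St}R$ contains the $n$ characters $\chi_{M(\mu)}$ with $\mu\in\mathcal X$. These belong to different blocks, so they are linearly independent. Both inclusions are therefore equalities.

The resulting space is stable under the central idempotents and is killed by $\operatorname{Rad}Z$, so it is an ideal of $Z$. This proves part 3. Part 4 follows, since the sum of a subalgebra and an ideal is a subalgebra.

*The socle of the sum.* For part 5 it remains to show that $\operatorname{Soc}(\tilde Z+Z')\subseteq Z'$. Let $a+b$ lie in this socle, with $a\in\tilde Z$ and $b\in Z'$. Then $\operatorname{Rad}\tilde Z$ kills both $a+b$ and $b$. Hence $a\in\operatorname{Soc}\tilde Z\subseteq Z'$. ∎

## 4. Proof of Theorem B

Let $G=SO_8$, so that $|W|=192$. Let $\mathcal B$ be its flag variety, of dimension $12$, with tangent bundle $T$ and bundles of forms $\Omega^a$. Recall that $H^i(\mathcal B,\Omega^a)=0$ for $i\ne a$, and that $\bigoplus_aH^a(\mathcal B,\Omega^a)$ is a trivial $G$-module of dimension $192$.

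Put $Y=T^*\mathcal B$. A subscript $w$ denotes the part of weight $w$ under dilation of the fibers. Fiberwise linear functions have weight $1$, and so does the symplectic form $\omega$.

### 4.1. Reduction

Bezrukavnikov and Lachowska [BL, §3.1] proved that the center of the principal block of $\mathfrak u$ is isomorphic, as an algebra, to
$$\bigoplus_{i+j+k=0}H^i(Y,\Lambda^jT_Y)^k .$$
Here $k$ is twice the dilation weight, and the product is induced by the exterior product. Their hypotheses are that $l$ is odd, greater than the Coxeter number, and prime to the index of connection. These hold for every odd $l\ge7$.

Identifying $T_Y$ with $\Omega^1_Y$ by means of $\omega$, this algebra becomes
$$E=\bigoplus_{m\ge0}E^m,\qquad E^m=\bigoplus_{w=0}^mH^{m-w}(Y,\Omega_Y^{m+w})_w .$$
It is graded with $E^0=\mathbb C$, and $G$ acts on it by graded automorphisms.

**Proposition 3.**

(i) *$E^m=0$ for $m>12$, and $E^{12}$ is a trivial $G$-module of dimension $192$.*

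(ii) *$G$ acts trivially on $E^2$.*

(iii) *$E^{10}$ contains the adjoint representation.*

Nontrivial representations in the center were previously found by computation in non-simply-laced types; see [HV].

*Proposition 3 implies Theorem B.* Each block of $\mathfrak u$ has at most $|W|$ simple modules. So each block component of $Z'$ has dimension at most $192$. Since $Z'\subseteq\operatorname{Soc}Z$, it suffices to show that $\dim\operatorname{Soc}E>192$.

Suppose not. Then $\operatorname{Soc}E=E^{12}$ by (i). Every nonzero ideal meets the socle, so $zE^2\ne0$ for every nonzero $z\in E^{10}$. Multiplication therefore embeds $E^{10}$ equivariantly in $\operatorname{Hom}(E^2,E^{12})$. This $G$-module is trivial by (i) and (ii), contradicting (iii). ∎

### 4.2. Proof of (i) and (ii)

Let $\mathcal E^j_w$ be the weight $w$ part of the direct image of $\Omega^j_Y$ on $\mathcal B$. Then $H^i(Y,\Omega_Y^j)_w=H^i(\mathcal B,\mathcal E^j_w)$. The bundle $\mathcal E^j_w$ has an equivariant filtration with quotients
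$$\Omega^{j-b}\otimes\Lambda^bT\otimes \operatorname{Sym}^{w-b}T,\qquad 0\le b\le w.\tag{3}$$
Hence $\mathcal E^{m+w}_w=0$ for $m>12$, and $\mathcal E_w^{12+w}=\Omega^{12}\otimes\Lambda^wT=\Omega^{12-w}$. This proves (i).

**Lemma 4.** *$G$ acts trivially on the following spaces:*

(a) *$H^i(\mathcal B,\Omega^a\otimes V)$, where $i\ne a$ and $V$ is a homogeneous bundle whose torus weights are roots or zero;*

(b) *$H^0(\mathcal B,(\Omega^1)^{\otimes a}\otimes T^{\otimes b})$, where $a\ge b$.*

*Proof.* (a) Choose conventions so that the weights of $T$ are the positive roots. For a set $I$ of positive roots, let $s_I$ be its sum. The weights of $\Omega^a\otimes V$ have the form $\beta-s_I$, where $|I|=a$ and $\beta$ is a root or zero. Filter by line bundles and apply Bott's theorem [Bo]. Any highest weight $\mu$ occurring in $H^i$ satisfies
$$\mu+\rho=x(\rho-s_I)+x\beta$$
for some such $I$ and $\beta$, and some $x\in W$ of length $i$.

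The weight $\rho-s_I$ is half of a signed sum of all positive roots. Hence $x(\rho-s_I)=\rho-s_{I'}$ for a set $I'$ of positive roots. This set is empty only when $I=\{\alpha>0:x\alpha<0\}$, which is excluded by $i\ne a$. Thus $\mu=x\beta-s_{I'}$ is dominant and strictly below the highest root. In simply laced type this forces $\mu=0$.

(b) The flag variety has a Kähler–Einstein metric with Einstein constant $c>0$ [Be, Ch. 8]. The induced metric on our bundle has mean curvature $(b-a)c\le0$. By Bochner's theorem [Ko, Ch. III, §1], all its holomorphic sections are parallel. So evaluation at the base point is injective.

Let $N$ be the unipotent radical of the stabilizer of this point. The center of $N$ acts trivially on the cotangent space $\operatorname{Lie}N$. It therefore acts trivially on the fiber of our bundle, and hence on the sections. Since $G$ is connected and almost simple, all of $G$ acts trivially. ∎

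The space $E^2$ is the sum of $H^2(\Omega^2)$, $H^1(\mathcal E^3_1)$ and $H^0(\mathcal E_2^4)$. The first summand is a trivial $G$-module. By (3), Lemma 4(a) handles the second and Lemma 4(b) handles the third. This proves (ii).

### 4.3. Proof of (iii)

We find the adjoint representation among the functions on a smaller cotangent bundle, and transport it to $E^{10}$. Steps 3 and 4 are an explicit instance of the symmetric–exterior Koszul duality discussed in [BL, §2.4]. Elements of $\mathfrak g$ are regarded as functions on cotangent bundles through the moment map.

**Step 1: a quadratic function.** Let $X$ be the variety of isotropic $3$-planes $U\subset\mathbb C^8$, and put $O=\mathbb C[T^*X]$. We claim that $O_2/\mathfrak gO_1$ contains the adjoint representation.

A cotangent vector at $U$ is an element $x\in\mathfrak{so}_8$ that lowers the flag $0\subset U\subset U^\perp\subset\mathbb C^8$ by one step. It induces a linear map $\bar x:U^\perp/U\to U$, and every such map occurs. The stabilizer of $U$ acts on the plane $U^\perp/U$ through $SO_2$. So the lines $\Lambda^2(U^\perp/U)$ have a $G$-invariant generator $\epsilon_U$. The formula
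$$(U,x)\longmapsto(\Lambda^2\bar x)(\epsilon_U)\in\Lambda^2\mathbb C^8\cong\mathfrak g$$
defines a nonzero equivariant map, quadratic in $x$. Thus $O_2$ contains the adjoint representation.

The weights of the tangent bundle of $X$ are distinct roots, and only one of them is dominant. Hence $O_1=\mathfrak g$, and $\mathfrak gO_1$ is a quotient of $\operatorname{Sym}^2\mathfrak g$.

Finally, $\operatorname{Sym}^2\mathfrak g$ contains no adjoint summand. Indeed, an equivariant quadratic map $\mathfrak g\to\mathfrak g$ restricts to a $W$-equivariant map from a Cartan subalgebra to itself. Since $-1\in W$, this restriction is both odd and even. So it vanishes, and the map vanishes by density. This proves the claim.

**Step 2: fiber integration.** Put
$$M=\frac{H^3(Y,\Omega_Y^3)_2}{\mathfrak g\cdot H^3(Y,\Omega_Y^3)_1+d\mathfrak g\wedge H^3(Y,\Omega_Y^2)_1}.$$
We claim that $M$ surjects equivariantly onto $O_2/\mathfrak gO_1$.

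Let $\Sigma=\mathcal B\times_XT^*X\subset Y$. The fibers $F_\xi$ of $\Sigma\to T^*X$ are flag varieties of $GL_3$, and have dimension $3$. Restriction to $\Sigma$ followed by integration over these fibers gives an equivariant, weight-preserving map
$$\textstyle\int:H^3(Y,\Omega_Y^3)\to O .$$
Each function $x\in\mathfrak g$ is constant on each $F_\xi$. So $\int$ commutes with multiplication by $x$ and kills multiples of $dx$. It remains to show that $\int$ is surjective.

The subvariety $\Sigma$ is the zero locus of the tautological section of $\mathcal N$, the pullback of $\Omega^1_{\mathcal B/X}$ to $Y$. This section is transverse to zero. The fundamental class of $\Sigma$ in $\operatorname{Ext}^3_Y(\mathcal O_\Sigma,\Omega_Y^3)$ defines the Gysin map
$$\gamma:O=H^0(\Sigma,\mathcal O_\Sigma)\to H^3(Y,\Omega_Y^3),\qquad\gamma(1)=c_3(\mathcal N).$$

The group $G$ has a dense orbit in $T^*X$ [Ri], and the moment map is an immersion along this orbit. Let $\xi$ be a point of the orbit. Near $\xi$, any $f\in O$ is the pullback of a holomorphic function $h$ on an open subset of $\mathfrak g^*$. Hence $\gamma(f)=h\,\gamma(1)$ on an analytic neighborhood of $F_\xi$, and
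$$\int_{F_\xi}\gamma(f)=f(\xi)\int_{F_\xi}c_3(\Omega^1_{F_\xi})=-6f(\xi).$$
By density, $\int\gamma(f)=-6f$. This proves the claim, so $M$ contains the adjoint representation.

**Step 3: a Koszul complex.** For a vector bundle $V$ on $\mathcal B$, let $\Phi(V)$ be the sheaf on $\mathcal B$ of differential forms of weight $1$ on the total space of $V^*$. It is a differential graded module over $\Omega^\bullet$.

If $v_i$ is a local frame of $V$, then $\Phi(V)$ is locally free over $\Omega^\bullet$ on the elements $v_i$ and $dv_i$, of degrees $0$ and $1$. In particular $\Phi$ is an exact functor. Below, tensor products and squares of these modules are taken over $\Omega^\bullet$, in the graded sense. A superscript outside brackets denotes the degree. Thus
$$\Phi(T)=\mathcal E_1^\bullet,\qquad\operatorname{Sym}^2\Phi(T)=\mathcal E_2^\bullet .$$

Consider the standard sequences of homogeneous bundles
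$$0\to\mathfrak b\to\mathfrak g\to T\to0,\qquad 0\to\mathfrak n\to\mathfrak b\to\mathfrak h\to0 .$$
Here $\mathfrak g$ stands for $\mathfrak g\otimes\mathcal O$, we have $\mathfrak n=\Omega^1$, and $\mathfrak h$ is equivariantly trivial. Applying $\Phi$ to the first sequence gives a locally split exact sequence, and hence the exact Koszul complex
$$0\to\Lambda^2\Phi(\mathfrak b)\to\Lambda^2\Phi(\mathfrak g)\to\Phi(\mathfrak g)\otimes\Phi(T)\to\operatorname{Sym}^2\Phi(T)\to0 .$$

Take its degree $3$ part, and let $\mathcal K$ be the image of the middle arrow. The last arrow is the multiplication map
$$(\mathfrak g\otimes\mathcal E^3_1)\oplus(d\mathfrak g\otimes\mathcal E^2_1)\to\mathcal E^3_2 .$$
Its cokernel on $H^3$ is $M$. The bundle $[\Lambda^2\Phi(\mathfrak g)]^3$ is a sum of copies of $\Omega^a$ with $a\le3$, so its $H^4$ vanishes. The connecting maps therefore give equivariant injections
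$$M\hookrightarrow H^4(\mathcal B,\mathcal K)\hookrightarrow H^5\big(\mathcal B,[\Lambda^2\Phi(\mathfrak b)]^3\big).$$

The second sequence filters $\Lambda^2\Phi(\mathfrak b)$ with quotients $\Lambda^2\Phi(\mathfrak n)$, $\Phi(\mathfrak n)\otimes\Phi(\mathfrak h)$ and $\Lambda^2\Phi(\mathfrak h)$. In degree $3$, the last two are filtered by copies of $\Omega^a\otimes\mathfrak n$ and $\Omega^a$ with $a\le3$. By Lemma 4(a), $G$ acts trivially on their $H^5$. Consequently the adjoint representation occurs in
$$H^5\big(\mathcal B,[\Lambda^2\Phi(\mathfrak n)]^3\big).\tag{4}$$

**Step 4: duality.** Write $L^\vee=\mathcal Hom_{\Omega^\bullet}(L,\Omega^\bullet)$. The degree $-1$ part of $\Phi(V)^\vee$ is canonically $V^*$. A local frame of it is given by the functionals $\xi_i$ with $\xi_i(dv_j)=\delta_{ij}$ and $\xi_i(v_j)=0$.

Their differentials satisfy $d\xi_i(v_j)=\pm\delta_{ij}$ and $d\xi_i(dv_j)=0$. So $\Phi(V)^\vee$ is locally free on the $\xi_i$ and $d\xi_i$. This gives a canonical isomorphism $\Phi(V^*)\cong\Phi(V)^\vee[-1]$, where $[-1]$ raises degrees by one. An odd shift exchanges graded symmetric and exterior squares, so
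$$\operatorname{Sym}^2\Phi(T)\cong(\Lambda^2\Phi(\mathfrak n))^\vee[-2].$$

For a locally free graded $\Omega^\bullet$-module $L$ of finite rank, evaluation $[L^\vee]^9\otimes[L]^3\to\Omega^{12}$ is a perfect pairing. Indeed, this is true for every shift of $\Omega^\bullet$. We obtain an equivariant perfect pairing
$$\mathcal E_2^{11}\otimes[\Lambda^2\Phi(\mathfrak n)]^3\to\Omega^{12}.$$
By Serre duality, the space (4) is dual to $H^7(Y,\Omega_Y^{11})_2$. The latter therefore contains the adjoint representation.

Finally, $Y$ is symplectic of dimension $24$, so $\omega\wedge:\Omega_Y^{11}\to\Omega_Y^{13}$ is an isomorphism. This is the Lefschetz symmetry used in [LQ1]. It raises weights by one, so
$$H^7(Y,\Omega_Y^{11})_2\cong H^7(Y,\Omega_Y^{13})_3\subseteq E^{10}.$$
This proves Proposition 3(iii), and with it Theorem B. ∎

## References

- [APW] H. H. Andersen, P. Polo, K. Wen, *Injective modules for quantum algebras*, Amer. J. Math. 114 (1992).
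- [AW] H. H. Andersen, K. Wen, *Representations of quantum algebras. The mixed case*, J. Reine Angew. Math. 427 (1992).
- [Be] A. Besse, *Einstein Manifolds*, Springer, 1987.
- [BG] K. A. Brown, I. Gordon, *The ramification of centres: Lie algebras in positive characteristic and quantised enveloping algebras*, Math. Z. 238 (2001).
- [BL] R. Bezrukavnikov, A. Lachowska, *The small quantum group and the Springer resolution*, Contemp. Math. 433 (2007); arXiv:math/0609819.
- [Bo] R. Bott, *Homogeneous vector bundles*, Ann. of Math. 66 (1957).
- [CW] M. Cohen, S. Westreich, *Characters and a Verlinde-type formula for symmetric Hopf algebras*, J. Algebra 320 (2008).
- [Dr] V. Drinfeld, *On almost cocommutative Hopf algebras*, Leningrad Math. J. 1 (1990).
- [GR] A. Gainutdinov, I. Runkel, *Projective objects and the modified trace in factorisable finite tensor categories*, arXiv:1703.00150.
- [HV] N. Hemelsoet, R. Voorhaar, *On certain Hochschild cohomology groups for the small quantum group*, arXiv:2104.05113.
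- [Ko] S. Kobayashi, *Differential Geometry of Complex Vector Bundles*, Princeton University Press, 1987.
- [La1] A. Lachowska, *On the center of the small quantum group*, J. Algebra 262 (2003); arXiv:math/0107098.
- [La2] A. Lachowska, *A counterpart of the Verlinde algebra for the small quantum group*, Duke Math. J. 118 (2003).
- [LM] V. Lyubashenko, S. Majid, *Braided groups and quantum Fourier transform*, J. Algebra 166 (1994).
- [LQ1] A. Lachowska, Y. Qi, *The center of small quantum groups I: the principal block in type A*, arXiv:1604.07380.
- [LQ2] A. Lachowska, Y. Qi, *Remarks on the derived center of small quantum groups*, arXiv:1912.08783.
- [Lu] G. Lusztig, *Finite dimensional Hopf algebras arising from quantized universal enveloping algebras*, J. Amer. Math. Soc. 3 (1990).
- [Ly] V. Lyubashenko, *Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity*, Comm. Math. Phys. 172 (1995).
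- [Ra] D. Radford, *The trace function and Hopf algebras*, J. Algebra 163 (1994).
- [Ri] R. W. Richardson, *Conjugacy classes in parabolic subgroups of semisimple algebraic groups*, Bull. London Math. Soc. 6 (1974).
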